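\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\ve}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Collisions in a planar viscous fluid]
{Collisions with a flat wall in a planar viscous fluid: \\ the sharp H\"older exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The collision problem asks whether a rigid body in a viscous incompressible fluid with no-slip boundary conditions can reach the wall of its container in finite time. G\'erard-Varet-Hillairet showed that a planar body with the symmetric tip $|x|^{1+\alpha}$, falling vertically, reaches a flat wall if and only if $\alpha<1/2$. We show that for convex bodies which are free to slide and rotate the threshold is $\alpha=1$. For every $\alpha<1$ we find convex $C^{1,\alpha}$ bodies, arbitrarily close to a disk, which hit a flat wall in finite time. This happens for an open set of initial data, for all densities and viscosities, and with or without gravity.

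We also show that the range of exponents is optimal: a convex $C^{1,1}$ body cannot make its first contact on the flat wall alone.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a bounded, simply connected domain with smooth boundary in the half-plane $\{y>0\}$. We suppose that $\Omega$ contains a rectangle $(-L,L)\times(0,L)$, and we call $\Gamma=(-L,L)\times\{0\}$ the \emph{flat wall}. A rigid body of density $\rho_S>0$ occupies a domain $S(t)\subset\Omega$. The region $F(t)=\Omega\setminus\overline{S(t)}$ is filled with a fluid of density $1$ and viscosity $\nu>0$.

Fix a force $f\in L^2_{\rm loc}([0,\infty);W^{1,\infty}(\Omega))$, for example gravity or zero. The velocity $u$ and the pressure $p$ satisfy
\begin{equation}\label{system}
\begin{aligned}
&\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla p=f,\quad \dv u=0 &&\text{in }F(t),\\
&u=0 &&\text{on }\partial\Omega,\\
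&u \text{ is a rigid velocity field} &&\text{on }\overline{S(t)},\\
&\frac{d}{dt}\int_{S(t)}\rho_S\,u\cdot\xi=\int_{\partial S(t)}\mathbb{T}n\cdot\xi+\int_{S(t)}\rho_S f\cdot\xi .
\end{aligned}
\end{equation}
The last line is Newton's law. It holds for every fixed rigid field $\xi$, with $\mathbb{T}=\nu(\nabla u+\nabla u^T)-pI$ and $n$ the normal pointing out of the body. We call initial data $(S(0),u_0)$ \emph{admissible} if $\overline{S(0)}\subset\Omega$ and $u_0\in H^1_0(\Omega)$ is divergence-free and rigid on $S(0)$. Write $\ve(t)=\dist(S(t),\partial\Omega)$.

Suppose that the body has $C^{1,\alpha}$ boundary, $0<\alpha\le1$. By a theorem of G\'erard-Varet-Hillairet \cite[Theorem 1]{GH}, which extends \cite{DE,T}, admissible data determine a unique strong solution on a maximal interval $[0,T_*)$. For all $T<T_*$ and $q<\infty$ it satisfies
\begin{equation}\label{strong}
u\in L^\infty(0,T;H^1_0)\cap L^2(0,T;W^{1,q}),\qquad \partial_tu\in L^2(0,T;L^2).
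\end{equation}
Moreover $\ve(t)>0$ for $t<T_*$, and if $T_*<\infty$ then $\ve(t)\to0$ as $t\to T_*$. In the latter case we speak of a \emph{collision}. We ask how smooth a colliding body can be.

Physically, the film of fluid under the body resists being squeezed out. For a disk this resistance prevents contact altogether, as was proved by Hesla \cite{He} and Hillairet \cite{Hi}. This is known as the no-collision paradox, and roughness of the surfaces is one of its standard explanations. For extensions to several disks and to an ellipse see \cite{Sa} and \cite{BHPS}, and for a survey see \cite{O}. Starovoitov \cite{St} constructed a collision of smooth solids driven by a singular force in $L^2(0,T;H^{-1})$. In three dimensions, Hillairet-Takahashi \cite{HT} found a grazing collision of a ball in a specially shaped symmetric cavity.

The effect of roughness in the plane was quantified by G\'erard-Varet-Hillairet \cite[Theorem 2]{GH}. They consider a body heavier than the fluid, with lower tip $y=|x|^{1+\alpha}$, which falls under gravity towards a flat wall by a \emph{vertical translation}. For such motions they prove
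\begin{equation}\label{GHcriterion}
T_*<\infty\quad\text{if and only if}\quad\alpha<\tfrac12 .
\end{equation}
They suggest that this criterion may persist in more general settings, grazing collisions excepted. Whether collisions occur in general has remained open (see the discussion in \cite[Section 1.2]{GS}). To our knowledge no planar collision with $\alpha\ge1/2$ and a square integrable force was known.

In this paper we remove the restriction on the motion, and determine the threshold for convex bodies and a flat wall. It turns out to be $\alpha=1$.

Our starting point is the work of Sherman-Weinkove \cite{SW} on the perfect conductivity problem, which builds on Bao-Li-Yin \cite{BLY}. They bound the energy in a narrow region of width $\delta(x)$ from below along the segments which cross it. They bound it from above by patching the one-dimensional minimizers into a global function. Both bounds reduce to $\int dx/\delta$, whose size is read off from the vanishing orders of the gap. We apply this scheme to the stream function. The integral $\int dx/\delta$ is then the resistance to \emph{sliding}, which is far smaller than the resistance to squeezing. We give different vanishing orders to the even and odd parts of the gap, and arrange that sliding draws the body onto the wall.

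\bigskip
{\bf Statement of the main results.} \ Fix exponents
\begin{equation}\label{exponents}
\frac12<\alpha<1,\qquad \alpha<\kappa<\frac{1+\alpha}{2}.
\end{equation}
Let $S^*$ be a simply connected $C^{1,\alpha}$ domain of diameter less than $L/2$, whose closure lies in $\{y>0\}\cup\{0\}$. Assume that near the origin $S^*$ is the region above the graph of
\begin{equation}\label{tip}
g(x)=a|x|^{1+\alpha}+b\,x|x|^{\kappa}+g_0(x),
\end{equation}
where $a,b>0$ and $g_0$ is a $C^2$ function with $g_0(0)=g_0'(0)=0$. We regard two sets of initial data as close if the positions of the body are close and the velocities are close in $L^2(\Omega)$.

\begin{theorem}\label{main}
Let the body be congruent to $S^*$, and let $\nu$, $\rho_S$ and $f$ be arbitrary. There is a nonempty open set of admissible initial data, containing data of arbitrarily small kinetic energy, for which $T_*<\infty$. For each of these solutions the body touches $\partial\Omega$ at time $T_*$ in exactly one point, which lies on $\Gamma$, and there is a constant $C$ with
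\[
\frac1C\,(T_*-t)^{\frac{1+\alpha}{\kappa}}\le\ve(t)\le C\,(T_*-t)^{\frac{1+\alpha}{\kappa}},\qquad 0\le t<T_*.
\]
\end{theorem}

The body may be chosen uniformly convex, smooth away from one point, and as close to a disk in $C^{1,\alpha}$ as we wish (see Section \ref{sectionexamples}). It reaches the wall tangentially, with sliding speed and angular velocity bounded away from zero. So the theorem is consistent with (\ref{GHcriterion}) for head-on motion. In contrast with \cite{HT}, no second contact holds the body against the wall, and no symmetry is imposed on the data.

Our second theorem shows that the exponent $\alpha=1$ cannot be reached.

\begin{theorem}\label{optimal}
Let the body be convex with $C^{1,1}$ boundary, and let the admissible initial data be arbitrary. If $T_*<\infty$, then $\overline{S(T_*)}\cap\partial\Omega$ is not contained in $\Gamma$.
\end{theorem}

Thus, for $0<\alpha\le1$, there is a convex $C^{1,\alpha}$ body whose first contact takes place within the flat wall if and only if $\alpha<1$. We make no claim about $C^{1,1}$ bodies which are not convex.

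Here is the heuristic behind Theorem \ref{main}. Suppose that the tip is at height $a\ell^{1+\alpha}$ and that the body is tilted by a small angle $\theta<0$. An asymmetric gap produces lift when it slides, as in the slider bearing of Reynolds \cite{R}. (A formal study of a falling wedge which may also slide or rotate is in \cite{CB}.) For the tip (\ref{tip}) the lift is proportional to $-(\theta+k\ell^\kappa)$, for a constant $k>0$. It drives the body towards the curve $k\ell^\kappa=|\theta|$, so the gap closes as inertia carries $\theta$ to zero. The upper bound on $\kappa$ in (\ref{exponents}) makes the lift strong enough to keep the body near this curve. The lower bound makes the friction $\int dx/\delta\approx|\theta|^{-\alpha/\kappa}$ integrable in time, so the sliding does not stop.

Section \ref{sectionprelim} contains the basic estimates in the narrow region. Theorem \ref{main} is proved in Section \ref{sectionproof} and Theorem \ref{optimal} in Section \ref{sectionoptimal}. Section \ref{sectionexamples} gives examples.

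\section{Preliminaries}\label{sectionprelim}

Let $\rho$ equal $1$ on $F(t)$ and $\rho_S$ on $S(t)$. We write $\|\cdot\|$ for the $L^2$ norm, and
\[
\|v\|_\rho^2=\int_\Omega\rho|v|^2,\qquad D_t=\partial_t+u\cdot\nabla,\qquad \nabla^\perp=(\partial_y,-\partial_x).
\]
Constants $C,c>0$ are independent of time and of the width of the gap. The notation $A\approx B$ means $cB\le A\le CB$.

Let $\cH(t)$ be the space of $\varphi\in H^2_0(\Omega)$ for which $\nabla^\perp\varphi$ is rigid on $S(t)$. Since $\Omega$ is simply connected, $u=\nabla^\perp\psi$ with $\psi\in\cH(t)$. For almost every $t<T_*$,
\begin{equation}\label{weak}
\int_\Omega\rho\,D_tu\cdot w+\nu\int_\Omega\nabla u:\nabla w=\int_\Omega\rho f\cdot w\qquad\text{for all }w\in\nabla^\perp\cH(t).
\end{equation}
Indeed, for smooth compactly supported $w$ which are rigid near $\overline{S(t)}$ this is the weak form of (\ref{system}), in view of (\ref{strong}). Such fields are dense in $\nabla^\perp\cH(t)$.

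The density is transported by $u$, so that
\begin{equation}\label{transport}
\frac{d}{dt}\int_\Omega\rho\,v\cdot w=\int_\Omega\rho\,(D_tv\cdot w+v\cdot D_tw)
\end{equation}
for fields $v,w$ in $H^1_tL^2_x\cap L^\infty_tH^1_x$. Taking $w=u$ in (\ref{weak}) gives, for finite $T\le T_*$,
\begin{equation}\label{energy}
\sup_{t<T}\|u\|^2+\int_0^T\|\nabla u\|^2dt\le C .
\end{equation}
Here $C$ depends on $T$ and on the initial data only through upper bounds for $T$ and $\|u_0\|$. In particular the velocity of the body is bounded, and $S(t)$ has a limiting position if $T_*<\infty$. By Ladyzhenskaya's inequality we also have $\|u\|_{L^4}^2\le C\|\nabla u\|$.

Next we describe the narrow region. In this section $S^*$ is any reference body which near the origin is given by $y>g(x)$, with $g(0)=g'(0)=0$ and $g''\in L^2$. We write
\[
S(t)=(X(t),Y(t))+R_{\theta(t)}S^*,
\]
where $R_\theta$ is rotation by $\theta$. We work at times when $(X,Y,\theta)$ is close to a point $(X_*,0,0)$ with $|X_*|<L$. {\bf From now on the coordinate $x$ is measured from $X(t)$.} The derivative $\partial_t$ is still taken at a fixed point of $\Omega$.

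Fix $r_0>0$ small. In the box $Q=(-2r_0,2r_0)^2$ the body is the region $y>\delta(x)$, where $0<\delta<r_0$ and
\begin{equation}\label{param}
x=\xi\cos\theta-g(\xi)\sin\theta,\qquad\delta=Y+\xi\sin\theta+g(\xi)\cos\theta .
\end{equation}
Regarding $\delta$ as a function of $(x,Y,\theta)$, we have
\begin{equation}\label{deltaderiv}
\delta_Y=1,\qquad\delta_\theta=x+(\delta-Y)\delta_x,\qquad\delta_{xx}=\frac{g''(\xi)}{(\cos\theta-g'(\xi)\sin\theta)^3}.
\end{equation}
Hence $|\delta_x|$, $|\partial_t\delta|$ and $\|\delta_{xx}\|_{L^2}$ are bounded. The narrow region is
\[
N=\{|x|<r_0,\ 0<y<\delta(x)\}.
\]
Integrals in $x$ alone are over $(-r_0,r_0)$.

Each $\varphi\in\cH(t)$ agrees on $S(t)$ with a polynomial
\begin{equation}\label{poly}
P=P_0+Vy-Wx-\frac\omega2(x^2+y^2),\qquad\nabla^\perp P=(V-\omega y,\ W+\omega x).
\end{equation}
We set $|P|=|P_0|+|V|+|W|+|\omega|$. For the polynomial of $\psi$ we have $Y'=W$, $\theta'=\omega$ and $X'=V-\omega Y$.

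Our first lemma is the lower bound for the energy. Estimates of this kind for rigid bodies go back to \cite{St}.

\begin{lemma}\label{lower}
If $\varphi\in\cH(t)$ has the polynomial (\ref{poly}), then
\[
\int\Big(\frac{P(x,0)^2}{\delta^3}+\frac{V^2}{\delta}\Big)dx\le C\|\nabla^2\varphi\|^2 .
\]
\end{lemma}

\begin{proof}
For almost every $x$, the function $y\mapsto P-\varphi$ and its derivative vanish at $y=\delta$. At $y=0$ they equal $P(x,0)$ and $V$. By the Cauchy-Schwarz inequality the integrand is at most $C\int_0^\delta|\varphi_{yy}+\omega|^2dy$. Now integrate in $x$, and use $|\omega|\le C\|\nabla^2\varphi\|_{L^2(S(t))}$.
\end{proof}

For the upper bound, assume that the closure of $S^*+(X_*,0)$ meets $\partial\Omega$ only at $(X_*,0)$. Then $\delta\ge c$ for $r_0\le|x|<2r_0$. On a vertical segment, the minimizer of $\int\varphi_{yy}^2dy$ with given end values and slopes is a cubic. This is the profile used in \cite{Hi,GH}. Given $P$, put $s=y/\delta$ and define on the upper half of $Q$
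\[
\chi_P=\begin{cases}P(x,\delta)\,(3s^2-2s^3)+\delta\,(V-\omega\delta)\,(s^3-s^2),&0<y<\delta,\\ P,&y\ge\delta.\end{cases}
\]
Choose $\zeta_1\in C_c^\infty(Q)$ with $0\le\zeta_1\le1$ and $\zeta_1=1$ on $[-r_0,r_0]^2$. Choose a smooth function $\zeta_2$ which equals $1$ near the compact set $\overline{S^*}\setminus(-r_0,r_0)^2$ and is supported in a small neighborhood of it. We patch these together by setting
\[
\cE P=\zeta_1\chi_P+(1-\zeta_1)\zeta_2P .
\]
Then $\cE P\in\cH(t)$, and $\cE P=P$ on $S(t)$.

\begin{lemma}\label{upper}
Let the coefficients of $P$ be locally Lipschitz in $t$, with derivatives $P'$. Put $\chi=\cE P$ and $m(x)=|P(x,0)|+\delta|P|$. In $N$ we have
\begin{gather*}
|\chi|\le Cm,\qquad|\nabla\chi|\le\frac{Cm}{\delta},\qquad|\partial_t\chi|\le C\Big(|P'|+\frac m\delta\Big),\qquad|\chi_{yy}|\le\frac{Cm}{\delta^2},\\
|\chi_{xy}|+|\chi_{xx}|\le C\Big(\frac{|P|}{\delta}+\frac{m|\delta_x|}{\delta^2}+\frac{m|\delta_{xx}|}{\delta}\Big).
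\end{gather*}
In $\Omega\setminus N$ we have $|\chi|+|\nabla\chi|\le C|P|$ and $|\partial_t\chi|\le C(|P|+|P'|)$. There $\nabla^2\chi$ is bounded by $C|P|$ in $L^2$, and in $L^\infty$ if $g\in C^{1,1}$. Finally, for every $v\in\nabla^\perp\cH(t)$,
\begin{equation}\label{dtw}
\Big|\int_\Omega\rho\,v\cdot\partial_t\nabla^\perp\chi\Big|\le C\|\nabla v\|\,\|\partial_t\chi\| .
\end{equation}
\end{lemma}

\begin{proof}
Below the body, $\chi_P$ is a sum of two terms $G\,\Theta(y/\delta)$, where $\Theta$ is a polynomial and $G=G(x,t)$ satisfies
\[
|G|\le Cm,\quad|G_x|\le C|P|,\quad|G_{xx}|\le C|P|(1+|\delta_{xx}|),\quad|\partial_tG|\le C(|P|+|P'|).
\]
The bounds on $\chi$ and its derivatives follow from the chain rule and $|P|\le m/\delta$. By (\ref{deltaderiv}) we have $|\partial_t\delta_x|\le C(1+|\delta_{xx}|)$. So $\partial_t\nabla\chi$ is bounded in $L^2$ on compact subintervals of $[0,T_*)$, and $\nabla^\perp\chi$ may be used in (\ref{transport}).

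If $v=\nabla^\perp\varphi$, the integral in (\ref{dtw}) equals
\[
-\int_\Omega\Delta\varphi\,\partial_t\chi+(\rho_S-1)\int_{S(t)}v\cdot\nabla^\perp\partial_t\chi .
\]
On $S(t)$ the function $\partial_t\chi$ is a quadratic polynomial, so its gradient there is bounded by $C\|\partial_t\chi\|$. With Poincar\'e's inequality for $v$, this gives (\ref{dtw}).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sectionproof}

Let $g$ be given by (\ref{tip}), take $X_*=0$, and put
\[
\beta=1+\alpha,\qquad\sigma=\kappa-\alpha,\qquad\text{so that}\quad0<2\sigma<1-\alpha<\alpha .
\]
Define $\ell>0$ by $Y=a\ell^\beta$, and write $r=\ell+|x|$. We use repeatedly that $\int r^{-q}dx\approx\ell^{1-q}$ for $q>1$. For $0\le n<j\beta-1$ set
\[
I(n,j)=\int_{\mathbb{R}}\frac{|s|^n\,ds}{(1+|s|^\beta)^j}.
\]
An integration by parts gives
\begin{equation}\label{recursion}
I(n,j+1)=\Big(1-\frac{n+1}{j\beta}\Big)I(n,j).
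\end{equation}
Define
\[
k=\frac{b\,(1+\sigma)\,I(2+\kappa,3)}{(1-\alpha)\,I(2,3)},\qquad Y_*(\theta)=a\Big(\frac{|\theta|}{k}\Big)^{\beta/\kappa}.
\]
We will trap the body in the cusp-shaped set of positions
\[
\Sigma=\big\{(Y,\theta)\ \big|\ -\theta_1<\theta<0,\quad\tfrac12Y_*(\theta)\le Y\le2Y_*(\theta)\big\},
\]
where $\theta_1>0$ is small. On $\Sigma$ we have $|\theta|\approx\ell^\kappa$. In this section constants are independent of $\theta_1$, and $o(\cdot)$ refers to the limit $\theta_1\to0$, uniformly on $\Sigma$.

The vertical force will be expressed through the following $C^1$ functions of $(Y,\theta)$:
\begin{gather*}
\bar x=\frac{\int x\,\delta^{-3}dx}{\int\delta^{-3}dx},\qquad A=\int\frac{(x-\bar x)^2}{\delta^3}dx,\\
B=\int\frac{x^2(x-\bar x)}{2\delta^3}dx,\qquad\Lambda=\int\frac{x-\bar x}{2\delta^2}dx .
\end{gather*}
Here $A$ is the resistance to squeezing and $\Lambda$ is the lift coefficient.

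\begin{lemma}\label{integrals}
If $r_0$ and $\theta_1$ are small, the following hold on $\Sigma$.
\begin{enumerate}
\item[(i)] $\delta\approx r^\beta$ and $|\delta_x|\le Cr^\alpha$ for $|x|<r_0$. In particular $\int dx/\delta\approx\ell^{-\alpha}$.
\item[(ii)] $|\bar x|\le C\ell^{1+\sigma}$ and $|\partial_Y\bar x|+|\partial_\theta\bar x|\le C\ell^{\sigma-\alpha}$.
\item[(iii)] $A\approx\ell^{-3\alpha}$, $|\partial_\theta A|\le C\ell^{-4\alpha}$ and $|B|\le C\ell^{1-3\alpha}$.
\item[(iv)] $\Lambda=-c_0\,\ell^{-3\alpha}\big(\theta+k\ell^\kappa+o(\ell^\kappa)\big)$ for a constant $c_0>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (\ref{param}) we have $|\theta|\le Cr^\alpha$, and so $\xi=x+O(r^{1+2\alpha})$. Since $1+3\alpha>2$ and $g_0=O(x^2)$, it follows that
\[
\delta=\delta_0+e+O(r^2),\qquad\delta_0=a(\ell^\beta+|x|^\beta),\qquad e=\theta x+b\,x|x|^\kappa .
\]
Here $\delta_0\approx r^\beta$ is even, $e=O(r^{\beta+\sigma})$ is odd, and $r^2\le r^{\beta+2\sigma}$. Thus $\delta\approx r^\beta$. Also $|\delta_x|\le C(|\theta|+|g'(\xi)|)\le Cr^\alpha$, which proves (i).

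For $j=2,3,4$ we have
\[
\delta^{-j}=\delta_0^{-j}-j\,e\,\delta_0^{-j-1}+O(r^{2\sigma-j\beta}).
\]
We integrate against $1$ and against $x$, using parity and the substitution $x=\ell s$. This gives
\begin{align}
\int\frac{dx}{\delta^j}&=\frac{\ell^{1-j\beta}}{a^j}\big(I(0,j)+o(1)\big),\label{moment0}\\
\int\frac{x\,dx}{\delta^j}&=-\frac{j\,\ell^{3-(j+1)\beta}}{a^{j+1}}\Big(\theta\,I(2,j+1)+b\ell^\kappa I(2+\kappa,j+1)+o(\ell^\kappa)\Big).\label{moment1}
\end{align}
The integrals $I$ in (\ref{moment1}) converge because $\kappa<3\alpha$. The main terms there have size $\ell^{2-j\beta+\sigma}$. The remainder in the expansion contributes $O(\ell^{2-j\beta+2\sigma})$, because $j\beta-1-2\sigma>1$.

Taking $j=3$ gives $|\bar x|\le C\ell^{1+\sigma}$. If $\partial$ denotes $\partial_Y$ or $\partial_\theta$, then
\[
\partial\bar x=-3\,\frac{\int(x-\bar x)\,\delta^{-4}\,\partial\delta\,dx}{\int\delta^{-3}dx},\qquad\partial A=-3\int\frac{(x-\bar x)^2}{\delta^4}\,\partial\delta\,dx .
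\]
Since $\delta_Y=1$, the case $j=4$ of (\ref{moment0}) and (\ref{moment1}) gives $|\partial_Y\bar x|\le C\ell^{1+\sigma-\beta}=C\ell^{\sigma-\alpha}$. Since $|\delta_\theta|+|x-\bar x|\le Cr$, we get $|\partial_\theta\bar x|\le C\ell^{1-\alpha}$ and all the upper bounds in (iii). The lower bound for $A$ comes from the interval $\ell<x<2\ell$.

It remains to prove (iv). By (\ref{recursion}),
\[
-2I(n,3)+3\,\frac{I(0,2)}{I(0,3)}\,I(n,4)=-\frac{2(n-\beta)}{2\beta-1}\,I(n,3).
\]
We insert (\ref{moment0}) and (\ref{moment1}) into $2\Lambda=\int x\,\delta^{-2}dx-\bar x\int\delta^{-2}dx$, and use this identity with $n=2$ and $n=2+\kappa$. We obtain
\[
\Lambda=-\frac{\ell^{-3\alpha}}{a^3(2\beta-1)}\Big((1-\alpha)I(2,3)\,\theta+(1+\sigma)I(2+\kappa,3)\,b\ell^\kappa+o(\ell^\kappa)\Big),
\]
which is (iv).
\end{proof}

We now specify the initial data. Fix any $V_0,\omega_0>0$ and let
\[
w_0=\nabla^\perp\chi_0,\qquad\chi_0=\cE\Big(V_0y-\frac{\omega_0}{2}(x^2+y^2)\Big).
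\]
This field depends on time through the position of the body. Since $x^2\le C\delta$, Lemma \ref{upper} applies with $m\le C\delta$. Together with Lemma \ref{integrals}(i) it gives, on $\Sigma$,
\begin{equation}\label{w0}
|w_0|\le C,\qquad|\partial_t\chi_0|\le C,\qquad\|\nabla w_0\|^2\le C\ell^{-\alpha}.
\end{equation}
For a small $\eta\in(0,1)$, consider the admissible data with
\begin{equation}\label{data}
\begin{gathered}
|X(0)|<\theta_1,\qquad-\theta_1<\theta(0)<0,\qquad\frac34<\frac{Y(0)}{Y_*(\theta(0))}<\frac54,\\
\|u_0-w_0(0)\|_\rho<\eta .
\end{gathered}
\end{equation}
These conditions are open, and they allow the choice $u_0=w_0(0)$. By linearity, the norm $\|w_0(0)\|$ is at most a fixed multiple of $V_0+\omega_0$, so it can be made arbitrarily small.

From now on $V,W,\omega$ are the coefficients of the polynomial of $\psi$. They are continuous on $[0,T_*)$ by (\ref{strong}). Restricting $u-w_0$ to the body shows that
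\begin{equation}\label{velocities}
|V-V_0|+|\omega-\omega_0|\le C\|u-w_0\|_\rho .
\end{equation}
Let $t_1$ be the supremum of those $t<\min(T_*,1)$ for which
\begin{equation}\label{bootstrap}
(Y,\theta)\in\Sigma,\qquad V\ge V_0/2,\qquad\omega\ge\omega_0/2\qquad\text{on }[0,t].
\end{equation}
If $\eta$ is small then $t_1>0$. Since $\theta'=\omega$, we have $t_1\le2\theta_1/\omega_0$, which we may assume is less than $1$. The constant in (\ref{energy}) on $[0,t_1)$ is uniform over the data (\ref{data}). In particular $|X|\le C\theta_1$, and the results of Section \ref{sectionprelim} apply on $[0,t_1)$.

First we show that friction does not have time to slow the body down.

\begin{lemma}\label{sliding}
If $\eta$ and $\theta_1$ are small, then $V\ge\frac34V_0$ and $\omega\ge\frac34\omega_0$ on $[0,t_1)$.
\end{lemma}

\begin{proof}
Let $v=u-w_0$. By (\ref{weak}) and (\ref{transport}),
\[
\frac12\frac{d}{dt}\|v\|_\rho^2=-\nu\int_\Omega\nabla u:\nabla v+\int_\Omega\rho\,(f-\partial_tw_0-u\cdot\nabla w_0)\cdot v .
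\]
The first term is at most $\nu\|\nabla u\|\|\nabla w_0\|$. By (\ref{dtw}) and (\ref{w0}), the term with $\partial_tw_0$ is at most $C\|\nabla v\|$. The last term is at most $C\|\nabla w_0\|(\|u\|_{L^4}^2+\|u\|)$. Hence
\[
\frac{d}{dt}\|v\|_\rho^2\le C\,\ell^{-\alpha/2}\,(1+\|\nabla u\|)+C\|f\| .
\]
Since $\theta'\ge\omega_0/2$ and $\alpha<\kappa$,
\[
\int_0^{t_1}\ell^{-\alpha}dt\le C\int_0^{\theta_1}s^{-\alpha/\kappa}ds=o(1).
\]
The Cauchy-Schwarz inequality and (\ref{energy}) now give $\|v\|_\rho^2\le\eta^2+o(1)$ on $[0,t_1)$. The lemma follows from (\ref{velocities}).
\end{proof}

Next we derive the balance of vertical momentum.

\begin{lemma}\label{vertical}
There is a locally absolutely continuous function $M$ on $[0,t_1)$ with $|M|\le C$ and
\[
\big|M'+12\nu\,(AW+B\omega-\Lambda V)\big|\le C\big(\ell^{-\alpha}+\ell^{2\sigma-2\alpha}+\|\nabla u\|^2+\|f\|\big).
\]
\end{lemma}

\begin{proof}
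Let $\chi=\cE(\bar x-x)$ and $w=\nabla^\perp\chi$, so that $w=(0,1)$ on the body. Put $M=\int_\Omega\rho\,u\cdot w$. By (\ref{weak}) and (\ref{transport}),
\begin{equation}\label{momentum}
M'+\nu\int_\Omega\nabla^2\psi:\nabla^2\chi=\int_\Omega\rho\,\big(u\cdot\partial_tw+u\cdot(u\cdot\nabla w)+f\cdot w\big).
\end{equation}
We apply Lemma \ref{upper} with $m\le Cr$. We have $r^2\le C\delta$ and $r|\delta_x|\le C\delta$. Also $|\bar x'|\le C\ell^{\sigma-\alpha}$, by Lemma \ref{integrals}(ii) and the boundedness of $W$ and $\omega$. Therefore
\begin{gather*}
\|w\|+\|\nabla^2\chi\|_{L^2(\Omega\setminus N)}\le C,\qquad\|\partial_t\chi\|\le C\ell^{\sigma-\alpha},\\
\int_N(\chi_{xy}^2+\chi_{xx}^2)\le C\int\frac{1+r^2\delta_{xx}^2}{\delta}\,dx\le C\ell^{-\alpha}.
\end{gather*}
In particular $|M|\le C$. Set aside the two terms of (\ref{momentum}) in which $\chi_{yy}$ is integrated over $N$. By (\ref{dtw}) and $\|u\|_{L^4}^2\le C\|\nabla u\|$, the other integrals are bounded by
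\[
C(\ell^{-\alpha/2}+\ell^{\sigma-\alpha})\|\nabla u\|+C\|f\| .
\]

We now treat those two terms. In $N$ we have $|u|^2\le\delta\int_0^\delta|u_y|^2dy$ and $|\chi_{yy}|\le C\delta^{-2}$. Hence
\[
\int_N|u|^2|\chi_{yy}|\le C\|\nabla u\|^2 .
\]
The viscous term can be computed exactly. Since $\chi_{yy}=(\bar x-x)(6-12y/\delta)/\delta^2$, two integrations by parts give
\[
\begin{split}
\int_0^\delta\psi_{yy}\chi_{yy}\,dy&=\frac{12(\bar x-x)}{\delta^3}\Big(\psi-\frac\delta2\psi_y\Big)\Big|_{y=\delta}\\
&=\frac{12(\bar x-x)}{\delta^3}\Big(P_0+\frac{V\delta}{2}-Wx-\frac{\omega x^2}{2}\Big).
\end{split}
\]
We integrate in $x$. The unknown constant $P_0$ drops out, because $\int(x-\bar x)\delta^{-3}dx=0$. What remains is $12(AW+B\omega-\Lambda V)$. Young's inequality completes the proof.
\end{proof}

We can now show that the body stays in $\Sigma$ until it reaches the wall.

\begin{proof}[Proof of Theorem \ref{main}]
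For $\lambda\in\{\frac34,\frac54\}$ define on $\Sigma$
\[
\Pi_\lambda(Y,\theta)=\int_{\lambda Y_*(\theta)}^YA(\tilde Y,\theta)\,d\tilde Y .
\]
Then $\frac{d}{dt}\Pi_\lambda=AW+\omega\,\partial_\theta\Pi_\lambda$. Since $|Y_*'|\le C\ell^{\beta-\kappa}$, Lemma \ref{integrals}(iii) gives
\[
|\partial_\theta\Pi_\lambda|+|B|\le C\ell^{1-\sigma-3\alpha}.
\]
Each of $\ell^{1-\sigma-3\alpha}$, $\ell^{-\alpha}$ and $\ell^{2\sigma-2\alpha}$ is $o(\ell^{\kappa-3\alpha})$. This follows from $2\sigma<1-\alpha$, $\sigma<\alpha$ and $\sigma>0$ respectively. So Lemma \ref{vertical} yields
\begin{equation}\label{barrier}
\frac{d}{dt}\Big(\Pi_\lambda+\frac{M}{12\nu}\Big)=\Lambda V+o(\ell^{\kappa-3\alpha})+O\big(\|\nabla u\|^2+\|f\|\big).
\end{equation}
By Lemma \ref{integrals}(iv) and (\ref{bootstrap}), for small $\theta_1$,
\begin{equation}\label{signs}
\Lambda V\le-c\,\ell^{\kappa-3\alpha}\ \text{ if }Y\ge\tfrac54Y_*,\qquad\Lambda V\ge c\,\ell^{\kappa-3\alpha}\ \text{ if }Y\le\tfrac34Y_* .
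\end{equation}

\medskip
\noindent
{\bf Claim.} \ If $\theta_1$ is small, then $t_1=T_*$.

\medskip
Suppose that $t_1<T_*$. Then $0<Y(t_1)\le2Y_*(\theta(t_1))$, and so $-\theta_1<\theta(t_1)<0$. By Lemma \ref{sliding} and the maximality of $t_1$, at time $t_1$ either $Y=2Y_*$ or $Y=\frac12Y_*$.

In the first case take $\lambda=\frac54$. Let $t_0<t_1$ be the last time at which $Y=\lambda Y_*$; it exists by (\ref{data}). Then $\Pi_\lambda$ vanishes at $t_0$. By (\ref{signs}), the sum of the first two terms on the right of (\ref{barrier}) is negative on $(t_0,t_1)$. Integrating, and using (\ref{energy}) and $|M|\le C$, we find $\Pi_\lambda\le C$ at time $t_1$. On the other hand, Lemma \ref{integrals}(iii) shows that at this time
\[
\Pi_\lambda\ge c\,\ell^{\beta-3\alpha}=c\,\ell^{1-2\alpha}\ge c\,\theta_1^{-(2\alpha-1)/\kappa}.
\]
Since $\alpha>1/2$, this is a contradiction for small $\theta_1$. In the second case take $\lambda=\frac34$. The same argument gives both $\Pi_\lambda\ge-C$ and $\Pi_\lambda\le-c\,\ell^{1-2\alpha}$ at time $t_1$, again a contradiction. The claim is proved.

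Thus $T_*\le2\theta_1/\omega_0$ for all data satisfying (\ref{data}), and $\ve(t)\to0$ as $t\to T_*$. By Lemma \ref{integrals}(i) we have $\ve\approx Y\approx|\theta|^{\beta/\kappa}$. So $Y$ and $\theta$ tend to zero, and the limiting body is a horizontal translate of $S^*$. It touches $\partial\Omega$ at exactly one point, which lies on $\Gamma$. Finally $\omega_0/2\le\theta'\le C$ gives $|\theta(t)|\approx T_*-t$, and the stated rate follows. The open set in the theorem is the union of the sets (\ref{data}) over all $V_0,\omega_0>0$.
\end{proof}

We remark that these solutions blow up in $H^1$. Indeed, Lemma \ref{lower} gives $\|\nabla u\|^2\ge c\,(T_*-t)^{-\alpha/\kappa}$.

\section{Optimality of the exponent}\label{sectionoptimal}

Throughout this section the body is convex and of class $C^{1,1}$. We assume, for a contradiction, that $T_*<\infty$ and $\overline{S(T_*)}\cap\partial\Omega\subset\Gamma$. Choose a contact point $(X_*,0)$, and put $S^*=S(T_*)-(X_*,0)$. Then $(X,Y,\theta)\to(X_*,0,0)$ as $t\to T_*$. We work on an interval $[t_0,T_*)$ with $t_0$ close to $T_*$. Our aim is to bound the logarithm of
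\[
H=Y+\theta^2 .
\]

We first use the energy to rule out very flat contact, by a variant of an argument of Starovoitov \cite{St}.

\begin{lemma}\label{cubic}
We have $g(\xi)\ge c|\xi|^3$ for $|\xi|\le r_0$.
\end{lemma}

\begin{proof}
By convexity it suffices to consider $0<|\xi|\le r_0/2$. Follow the two material points $(0,0)$ and $(\xi,g(\xi))$ of $S^*$, and let $h(t)$ be the sum of their heights. Their abscissas bound an interval $J$ of length comparable to $|\xi|$, and $\delta\le h$ on $J$ by convexity.

Let $P$ be the polynomial of $\psi$. The vertical velocity of the body at abscissa $x$ is $-\partial_xP(x,0)$, and $P(\cdot,0)$ is quadratic. By the equivalence of norms on quadratic polynomials and Lemma \ref{lower},
\[
|h'|\le C|\xi|^{-3/2}\|P(\cdot,0)\|_{L^2(J)}\le C|\xi|^{-3/2}h^{3/2}\|\nabla u\| .
\]
Hence $h(t)^{-1/2}\le Y(t_0)^{-1/2}+C|\xi|^{-3/2}$ by (\ref{energy}). Since $h(t)\to g(\xi)$ as $t\to T_*$, the lemma follows.
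\end{proof}

In particular there is only one contact point, and the operator $\cE$ is available. Define the weight
\[
d=\zeta_1\delta+1-\zeta_1 .
\]
Then $d=\delta$ in $N$ and $d\approx1$ in $F\setminus N$. Since $\delta$ is positive with bounded first and second derivatives on $(-2r_0,2r_0)$, we have $\delta_x^2\le C\delta$ for $|x|<r_0$. Thus
\begin{equation}\label{weight}
|\nabla d|\le Cd^{1/2},\qquad|\nabla^2d|\le C\qquad\text{in }F .
\end{equation}

\begin{lemma}\label{small}
If $\varphi\in\cH(t)$ has the polynomial (\ref{poly}), then
\[
|W|+|\theta\omega|\le CH^{3/4}\|\nabla^2\varphi\|,\qquad\|\nabla\cE P\|+\|d\,\nabla^2\cE P\|_{L^2(F)}\le CH^{1/4}\|\nabla^2\varphi\| .
\]
\end{lemma}

\begin{proof}
Normalize so that $\|\nabla^2\varphi\|=1$. Since $\delta(0)=Y$, $\delta_x(0)=\tan\theta$ and $|\delta_{xx}|\le C$, we have $\delta\le C(H+x^2)$. Restricting the integral in Lemma \ref{lower} to $|x|<H^{1/2}$ gives
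\begin{equation}\label{coefficients}
|P_0|\le CH^{5/4},\qquad|W|\le CH^{3/4},\qquad|V|+|\omega|\le CH^{1/4}.
\end{equation}
This proves the first inequality.

By Lemma \ref{upper}, $|\nabla\cE P|+\delta|\nabla^2\cE P|\le Cm/\delta$ in $N$. So for the second inequality it is enough to show that
\[
\int\frac{P(x,0)^2}{\delta}\,dx\le CH^{1/2}.
\]
On the set where $\delta\le H^{1/4}$ this follows from Lemma \ref{lower}. Where $\delta>H^{1/4}$ we have $x^2\ge H$, so $|P(x,0)|\le CH^{1/4}x^2$ by (\ref{coefficients}). There we also have $|\delta-g|\le CH^{1/2}\le\delta$, so $\delta\ge g/2\ge c|x|^3$ by Lemma \ref{cubic}. Hence the integrand is at most $CH^{1/2}|x|$ on this set.
\end{proof}

We also need estimates for the Stokes problem with the body at rest, uniform in the width of the gap.

\begin{lemma}\label{stokes}
Let $G\in L^2(F)$. Suppose that $U=\nabla^\perp\Psi$, with $\Psi\in H^2_0(F)$, satisfies
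\[
\int_F\nabla U:\nabla w=\int_FG\cdot w\qquad\text{for all }w\in\nabla^\perp H^2_0(F).
\]
Then
\[
\|d^{-1}\nabla U\|\le C\|G\|,\qquad\|U\cdot\nabla U\|\le C\|U\|^{1/2}\|\nabla U\|\,\|G\|^{1/2}.
\]
\end{lemma}

\begin{proof}
We use Poincar\'e's inequality on vertical segments in $N$, and on $\Omega$ for the rest of $F$. For every $\Psi\in H_0^2(F)$ and $0\le s\le1$ this gives
\begin{equation}\label{hardy}
\|d^{-2-s}\Psi\|+\|d^{-1-s}\nabla\Psi\|\le C\|d^{-s}\nabla^2\Psi\| .
\end{equation}
Taking $w=U$ gives $\|\nabla U\|\le C\|G\|$. Next take $w=\nabla^\perp(d^{-2}\Psi)$, and write $K=\|d^{-1}\nabla U\|$. By (\ref{weight}) we have $|\nabla d^{-2}|\le Cd^{-5/2}$ and $|\nabla^2d^{-2}|\le Cd^{-3}$. Using (\ref{hardy}) with $s=1$ and $s=\frac12$,
\[
\begin{split}
K^2&\le C\|G\|K+CK\big(\|d^{-3/2}\nabla\Psi\|+\|d^{-2}\Psi\|\big)\\
&\le C\|G\|K+CK\|d^{-1/2}\nabla U\|\le C\|G\|K+CK^{3/2}\|\nabla U\|^{1/2}.
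\end{split}
\]
Hence $K\le C\|G\|$.

Every point $z\in\overline F$ is at distance at least $c\,d(z)$ from either $S(t)$ or $\partial\Omega$. So we can cover $\overline F$ by squares $\mathcal Q$, each of side $R$ comparable to the values of $d$ on it, with two properties. The doubled squares have bounded overlap. Each set $2\mathcal Q\cap F$ is either all of $2\mathcal Q$ or the part on one side of a $C^{1,1}$ graph of small slope through its center.

On these simply connected sets $U$ solves the Stokes system with force $G$, and it vanishes on the graph. The $H^2$ estimate for the Stokes system in $C^{1,1}$ domains (see \cite{AG} or \cite[Section 2]{GH}), in its standard local and rescaled form, reads
\[
\|\nabla^2U\|_{L^2(\mathcal Q\cap F)}\le C\,\big\|\,|G|+R^{-1}|\nabla U|+R^{-2}|U|\,\big\|_{L^2(2\mathcal Q\cap F)} .
\]
Summing the squares and using (\ref{hardy}) gives $\|\nabla^2U\|_{L^2(F)}\le C\|G\|$.

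Since $U$ vanishes on $\partial F$, an integration by parts in $\int_F|\nabla U|^3$ gives $\|\nabla U\|_{L^3}^2\le C\|U\|_{L^6}\|\nabla^2U\|_{L^2(F)}$, with an absolute constant. We also have the Gagliardo-Nirenberg inequality $\|U\|_{L^6}^3\le C\|U\|\|\nabla U\|^2$. The second estimate now follows from $\|U\cdot\nabla U\|\le\|U\|_{L^6}\|\nabla U\|_{L^3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
We compare $u$ with flows in which the body is at rest. Let $\mu=\mu_0H^{-1/2}$, for a small constant $\mu_0>0$, and define
\[
E(t)=\min\big\{\nu\|\nabla U\|^2+\mu\|u-U\|_\rho^2\ \big|\ U\in\nabla^\perp H^2_0(F(t))\big\},
\]
where $U$ is extended by zero. This is a Moreau-Yosida regularization of the Dirichlet energy. Let $U=\nabla^\perp\Psi$ be the minimizer, and put
\[
v=u-U,\qquad D=\mu^2\|v\|_\rho^2+\mu\nu\|\nabla v\|^2 .
\]
Comparison with the zero field gives $\|U\|\le C$. By the Euler-Lagrange equation, Lemma \ref{stokes} applies with $G=\mu v/\nu$, and $\|G\|\le CD^{1/2}$.

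The stream functions of $u$ and $v$ have the same polynomial $P$. If $w=\nabla^\perp\cE P$, we may therefore test the Euler-Lagrange equation with $v-w$. By Lemmas \ref{small} and \ref{stokes},
\[
\begin{split}
\nu\int_\Omega\nabla U:\nabla v&=\mu\int_\Omega\rho\,v\cdot(v-w)+\nu\int_F\nabla U:\nabla w\\
&\ge\mu\|v\|_\rho^2-CD^{1/2}H^{1/4}\|\nabla v\|,
\end{split}
\]
with $C$ independent of $\mu_0$. Since $\mu H^{1/4}\|\nabla v\|\le C\mu_0^{1/2}D^{1/2}$, we can fix $\mu_0$ so small that
\begin{equation}\label{coercive}
2\mu\nu\int_\Omega\nabla u:\nabla v\ge D .
\end{equation}
Expanding $\|\nabla U\|^2=\|\nabla u-\nabla v\|^2$ and using (\ref{coercive}) gives
\begin{equation}\label{Eintegrable}
E\le\nu\|\nabla u\|^2 .
\end{equation}
Also $H'=W+2\theta\omega$. So Lemma \ref{small}, applied to the stream function of $v$, gives
\begin{equation}\label{logH}
|H'|/H\le CH^{-1/4}\|\nabla v\|\le CD^{1/2}.
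\end{equation}
It remains to show that $D$ is integrable up to $T_*$. We do this by differentiating $E$.

Let $Z=(\cE1)\,\nabla^\perp P$. This field equals $u$ on the body and vanishes on $\partial\Omega$. By Lemma \ref{upper} it lies in $W^{2,\infty}$, and $|\nabla^jZ|\le Cd^{-j}$ in $F$ for $j=0,1,2$. Fix $t$, and let $\Psi_s$ solve
\[
\partial_s\Psi_s+Z(s)\cdot\nabla\Psi_s=0,\qquad\Psi_s|_{s=t}=\Psi .
\]
The flow of $Z$ carries $F(t)$ to $F(s)$, so $U_s=\nabla^\perp\Psi_s$ is a competitor for $E(s)$. It is continuous in $s$ with values in $H^1$. We differentiate the transport equation once and twice in space. By (\ref{hardy}) and the $L^2$ identity for transport by a Lipschitz field,
\begin{gather*}
\|\partial_sU_s\|\le C\|\nabla U_s\|,\\
\Big|\frac{d}{ds}\|\nabla U_s\|^2\Big|\le C\int\Big(\frac{|\nabla U_s|^2}{d}+\frac{|U_s||\nabla U_s|}{d^2}\Big)\le C\|\nabla U_s\|\,\|d^{-1}\nabla U_s\| .
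\end{gather*}

We use this competitor both for $s>t$ and for $s<t$, together with (\ref{transport}). On a compact subinterval of $[t_0,T_*)$ it shows that $|E(s)-E(t)|$ is at most a constant times $|\int_t^s(1+\|D_tu\|)|$. By (\ref{strong}), $E$ is locally absolutely continuous. Now let $s\downarrow t$, where $t$ is a Lebesgue point of $D_tu$ at which $E$ and $\mu$ are differentiable. We obtain
\[
\begin{split}
E'\le{}&|\mu'|\,\|v\|_\rho^2+C\|\nabla U\|\big(\|d^{-1}\nabla U\|+\mu\|v\|\big)\\
&+2\mu\int_\Omega\rho\,v\cdot D_tu-2\mu\int_Fv\cdot(u\cdot\nabla U).
\end{split}
\]

We estimate the four terms in turn. The first is at most $CD^{1/2}E$, by (\ref{logH}). The second is at most $CD^{1/2}E^{1/2}$, by Lemma \ref{stokes}. The third is at most $-D+CD^{1/2}\|f\|$, by (\ref{weak}) and (\ref{coercive}). In the fourth we write $u=U+v$. By Lemma \ref{stokes} and Ladyzhenskaya's inequality, this term is at most
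\[
C\mu\|v\|\,\|U\cdot\nabla U\|+C\mu\|v\|\|\nabla v\|\|\nabla U\|\le CD^{3/4}E^{1/2}+CD^{1/2}E .
\]
Young's inequality now gives
\[
E'+\tfrac12D\le C\big(E^2+1+\|f\|^2\big).
\]

By (\ref{Eintegrable}) and (\ref{energy}), $E$ is integrable on $(t_0,T_*)$. Gronwall's inequality shows that $E$ is bounded, and then $\int_{t_0}^{T_*}D\,dt<\infty$. By (\ref{logH}), $\log H$ is bounded on $[t_0,T_*)$. This contradicts $H\to0$.
\end{proof}

\section{Examples}\label{sectionexamples}

We close with three families of convex bodies. In each case the container is taken large enough to hold the body.

\subsection{A perturbed disk}

Let $\tau\in C_c^\infty(-\frac12,\frac12)$ equal $1$ near the origin, and let $\alpha,\kappa$ satisfy (\ref{exponents}). In the unit disk centered at $(0,1)$, replace the lower arc by the graph of
\[
g(x)=1-\sqrt{1-x^2}+a\,\tau(x)\big(|x|^{1+\alpha}+x|x|^\kappa\big).
\]
The second derivative of the added term is positive near the origin, because $\kappa>\alpha$. Elsewhere it is $O(a)$. So for small $a>0$ the body is uniformly convex, and it is smooth away from the origin. As $a\to0$ it converges to the disk in $C^{1,\alpha}$, and in $W^{2,q}$ for $q<1/(1-\alpha)$.

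Theorem \ref{main} applies for every small $a>0$. Thus, for each $q<\infty$, a perturbation of the disk whose effect on the curvature is arbitrarily small in $L^q$ is enough to permit collisions. By Theorem \ref{optimal}, a convex perturbation with bounded curvature never leads to a first contact within $\Gamma$.

\subsection{The tip of G\'erard-Varet-Hillairet}

Consider a convex body with lower tip
\[
g(x)=|x|^{7/4}+b\,x|x|^{4/5}.
\]
Here $\alpha=3/4$. When $b=0$ and the body falls vertically, (\ref{GHcriterion}) says that it never reaches the wall. For every $b>0$, Theorem \ref{main} applies with $\kappa=4/5$. It gives an open set of solutions with
\[
\ve(t)\approx(T_*-t)^{35/16}.
\]
The same is true for $b<0$, by reflection.

\subsection{Curvature jumps and flat sides}

Finally, consider a convex $C^{1,1}$ body whose tip is $g(x)=a_\pm x^2$ for $\pm x\ge0$, with $a_+\ne a_-$ and $a_\pm\ge0$. This tip is asymmetric at every scale, and it has a flat side if one of $a_\pm$ vanishes. Nevertheless, by Theorem \ref{optimal}, no choice of initial data makes the first contact occur within $\Gamma$. So asymmetry alone does not produce the collisions of Theorem \ref{main}: the curvature must also be unbounded.

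\end{document}
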